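\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\e{{\varepsilon}}

\begin{document}
\title{\bf A short proof of the rigidity of center Lyapunov exponents on the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
Consider two $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms of $\TT^3$ with contracting center. Yu and Gu proved that a topological conjugacy which matches their strong stable foliations also matches the center Lyapunov exponents of their periodic points. We give a short proof that relies only on the Franks--Manning theorem and basic hyperbolic theory. It uses no center foliation, no regularity of holonomies, and no distinction between accessible and jointly integrable systems. The same proof works on $\TT^d$ for a one-dimensional contracting center, under an irreducibility assumption.
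\end{abstract}

\section{Introduction}

A diffeomorphism of a closed manifold is \textit{Anosov} when the tangent bundle is the sum of two continuous invariant subbundles, one uniformly contracted and the other uniformly expanded. By the work of Franks and Manning \cite{F,M}, an Anosov diffeomorphism $f$ of $\TT^d$ is determined up to topological conjugacy by its action $f_*\in{\rm GL}_d(\ZZ)$ on the fundamental group. Lyapunov exponents of periodic points are in general not preserved by such a conjugacy. This paper concerns a situation where a topological condition on the conjugacy forces one of them to be preserved.

\begin{definition}\label{def ph}
A diffeomorphism $f$ of $\TT^d$ is \textit{partially hyperbolic} if $T\TT^d$ is the sum $E^s_f\oplus E^c_f\oplus E^u_f$ of three nonzero continuous invariant subbundles such that, at every point and for all unit vectors $v^\sigma\in E^\sigma_f$,
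$$\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|\qquad{\rm and}\qquad \|Dfv^s\|<1<\|Dfv^u\|.$$
The center bundle $E^c_f$ is \textit{weak stable} if in addition $\|Dfv^c\|<1$.
\end{definition}

When the center is weak stable, $f$ is Anosov with stable bundle $E^{cs}_f=E^s_f\oplus E^c_f$. The bundles $E^s_f$, $E^{cs}_f$ and $E^u_f$ are then tangent to invariant foliations with complete $C^1$ leaves: the \textit{strong stable} foliation $\cF^s_f$, the \textit{stable} foliation $\cF^{cs}_f$ and the \textit{unstable} foliation $\cF^u_f$. Suppose that $f$ and $g$ are two such maps with one-dimensional centers, and that $h$ is a homeomorphism with $h\circ f=g\circ h$. Then $h$ \textit{preserves the strong stable foliation} if it maps each leaf of $\cF^s_f$ onto a leaf of $\cF^s_g$. The two maps have the same \textit{center periodic data} if
$$\|Df^n|_{E^c_f(p)}\|=\|Dg^n|_{E^c_g(h(p))}\|\qquad{\rm whenever}\quad f^n(p)=p.$$

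For maps close to an automorphism of $\TT^3$, Gogolev and Guysinsky \cite{GG} showed that the second property implies the first. The opposite implication is the main theorem of Yu and Gu.

\begin{theorem}[{\cite[Theorem 1.2]{YG}}]\label{thm T3}
Suppose that $f$ and $g$ are $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms of $\TT^3$ with weak stable center bundles, and that a homeomorphism $h$ with $h\circ f=g\circ h$ preserves the strong stable foliation. Then the center periodic data of $f$ and $g$ are the same.
\end{theorem}

The proof in \cite{YG} starts from Potrie's results \cite{Po}, which provide center foliations matched by $h$. It then uses a dichotomy \cite{HU,RGZ,HS}: either $f$ is accessible, or $E^s_f\oplus E^u_f$ is integrable. In the first case, Lebesgue's theorem gives a point where $h$ is differentiable along the center, and the $C^1$ regularity of holonomies \cite{PSW} spreads this to all points. The second case is the rigidity theorem of Gan and Shi \cite{GanS}, whose proof compares nearly extremal periodic orbits using quantitative density of linear leaves. The integrable case has been extended to higher dimensions by Gogolev and Shi \cite{GS} and, using normal forms, by Kalinin and Sadovskaya \cite{KS}. These two works compare a map with its linearization, and we know of no other proof for two nonlinear maps.

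Our proof uses none of these results. The dimension plays no role in it, so we write it for the following statement, which contains Theorem \ref{thm T3} (see Section \ref{sec T3}).

\begin{theorem}\label{thm Td}
Suppose that $f$ and $g$ are $C^{1+\alpha}$ partially hyperbolic Anosov diffeomorphisms of $\TT^d$ with one-dimensional weak stable center bundles, and that every positive power of $f_*$ has irreducible characteristic polynomial over $\QQ$. If a homeomorphism $h$ with $h\circ f=g\circ h$ preserves the strong stable foliation, then the center periodic data of $f$ and $g$ are the same.
\end{theorem}

Here is the idea. Suppose that the two center exponents at a fixed point $p$ have ratio $\rho>1$. The strong stable leaves inside the stable leaf of $p$ are parametrized by $\RR$, and $h$ induces a homeomorphism of $\RR$. The set of points where this homeomorphism has H\"older exponent exactly $\rho$ contains no interval. On the other hand, it contains the projection of every copy of $\cF^s_f(p)$ obtained by sliding along unstable leaves. So each copy lies in a single strong stable leaf. In the linear model this makes $\cF^s_f(p)$ a subgroup, which must be dense. Density then gives the exponent $\rho$ at every point, a contradiction.

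\begin{remark}
Several ingredients come from earlier work. Propagating a pointwise regularity property of a monotone map along strong stable and unstable leaves is the idea of \cite{YG}; we propagate the exponent at a periodic point instead of differentiability at a typical point. Sliding a strong leaf by translations of the linear model goes back to \cite{GG}. The subgroup argument in Claim \ref{claim group} is a variant of \cite[Lemma 2.1]{GS}; see also \cite{RGZ}. Claim \ref{claim Koenigs} is the classical construction of Koenigs \cite{K}.
\end{remark}

The paper \cite{YG} also contains results on partially hyperbolic maps that need not be Anosov (accessible, or derived from Anosov). We do not reprove those.

\section{Rigidity of center exponents in the irreducible case}\label{sec proof}

This section contains the proof of Theorem \ref{thm Td}. We quote two classical results. For the first, see \cite{HPS,KH,CP}. We write $\cF^{cs}_f(x,r)$ for the closed ball of radius $r$ about $x$ in the intrinsic metric of the stable leaf.

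\begin{proposition}\label{prop standard}
Let $f$ be an Anosov diffeomorphism.
\begin{enumerate}
\item Two points lie on the same stable (unstable) leaf exactly when their forward (backward) orbits are asymptotic. For each $r>0$ there is $\eta>0$ such that $y\in\cF^{cs}_f(x,r)$ whenever $d(f^nx,f^ny)\le\eta$ for all $n\ge0$.
\item If $f$ is $C^{1+\alpha}$ and partially hyperbolic, then $E^c_f$ is H\"older continuous.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{F,M}]\label{prop FM}
If $f$ is an Anosov diffeomorphism of $\TT^d$, then $f_*$ is hyperbolic and $f$ is topologically conjugate to the automorphism defined by $f_*$.
\end{proposition}

By the first item of Proposition \ref{prop standard}, a conjugacy between Anosov diffeomorphisms preserves stable and unstable leaves. Moreover, it and its inverse are uniformly continuous for the intrinsic metrics of stable leaves.

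For positive quantities, $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. The bounds never depend on the time $n\geq 0$. For $f$ as in Theorem \ref{thm Td}, put
$$J^f_n(x)=\|Df^n|_{E^c_f(f^{-n}x)}\|,\qquad{\rm so\ that}\qquad J^f_{n+k}(x)=J^f_k(x)\,J^f_n(f^{-k}x).$$
The function $\log\|Df|_{E^c_f}\|$ is H\"older continuous. Summing its differences along two exponentially asymptotic orbits gives the usual distortion estimates:
\begin{align}
\|Df^n|_{E^c_f(y)}\|&\asymp\|Df^n|_{E^c_f(x)}\| &&\text{for $y\in\cF^{cs}_f(x,r)$, with bounds depending only on $r$;}\label{eq s-dist}\\
J^f_n(y)&\asymp J^f_n(x) &&\text{for $y\in\cF^{u}_f(x)$, with bounds depending on $x,y$.}\label{eq u-dist}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm Td}]
Let $p$ be a periodic point of $f$. Passing to a common iterate of $f$ and $g$, we may assume that $p$ is fixed, that both maps contract the intrinsic metrics of stable leaves, and that the center eigenvalues $\lambda$ of $Df(p)$ and $\mu$ of $Dg(h(p))$ lie in $(0,1)$. We must show that $\lambda=\mu$. Suppose not. The hypotheses are symmetric in $f$ and $g$, so we may assume that
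$$\mu=\lambda^\rho\qquad{\rm with}\quad\rho>1.$$
Let $W=\cF^{cs}_f(p)$, always with its leaf topology, and let $\gamma=\cF^s_f(p)\subset W$. We first choose a coordinate on the space of strong stable leaves in $W$.

\begin{claim}\label{claim Koenigs}
There is a surjective $C^1$ submersion $\varphi_f:W\to\RR$ with $\varphi_f\circ f=\lambda\varphi_f$ whose level sets are exactly the strong stable leaves in $W$. In particular $\gamma=\varphi_f^{-1}(0)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim Koenigs}]
Take a smooth function $\ell$ on $\TT^d$ with $\ell(p)=0$ and $\ker D\ell(p)=E^s_f(p)\oplus E^u_f(p)$. The $C^{1+\alpha}$ function $e=\ell\circ f-\lambda\ell$ vanishes at $p$ together with its derivative. Define on $W$
$$\varphi_f=\lim_{n\to\infty}\lambda^{-n}\,\ell\circ f^n=\ell+\sum_{n\ge0}\lambda^{-n-1}\,e\circ f^n .$$
To see that this converges, choose $\kappa>\lambda$ with $\kappa^{1+\alpha}<\lambda$. The spectral radius of $Df(p)|_{T_pW}$ is $\lambda$, so $\|Df^n|_{T_zW}\|$ and $d(f^nz,p)$ are $O(\kappa^n)$, uniformly for $z$ in a compact subset of $W$. On such a set the $n$-th term of the series and its derivative are $O(\lambda^{-n}\kappa^{(1+\alpha)n})$. Hence $\varphi_f$ is $C^1$, $\varphi_f\circ f=\lambda\varphi_f$, and $D\varphi_f(p)=D\ell(p)|_{T_pW}\ne0$.

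Now let $n\to\infty$ in the identity
$$D\varphi_f(z)=\lambda^{-n}D\varphi_f(f^nz)\circ Df^n|_{T_zW}.$$
Since $f^nz\to p$, we get $D\varphi_f(z)\neq0$. Since $\|Df|_{E^s_f(p)}\|<\lambda$, we also get that $D\varphi_f(z)$ vanishes on $E^s_f(z)$. Thus the connected components of the level sets are the strong stable leaves. By the submersion theorem, $p$ has a neighborhood in which the level sets are connected. Two points on the same level are sent into this neighborhood by an iterate of $f$, so they lie on the same strong stable leaf. Finally, the image of $\varphi_f$ is a neighborhood of $0$ invariant under multiplication by $\lambda^{-1}$, so it is $\RR$.
\end{proof}

In the same way we get $\varphi_g:h(W)\to\RR$ with $\varphi_g\circ g=\mu\varphi_g$. Since $h$ preserves the strong stable foliation, there is a bijection $\theta:\RR\to\RR$ with
\begin{equation}\label{eq theta}
\varphi_g\circ h=\theta\circ\varphi_f,\qquad{\rm and\ hence}\qquad\theta(\lambda t)=\lambda^\rho\,\theta(t).
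\end{equation}
It is continuous because $\varphi_f$ is open and onto. Changing the sign of $\varphi_g$ if needed, we assume that $\theta$ is increasing.

Next we measure dynamical balls in the coordinate $\varphi_f$. For $x\in W$ and $r>0$ let
$$w^f_n(x,r)=\max\big\{\varphi_f(f^ny)-\varphi_f(x)\ :\ y\in\cF^{cs}_f(f^{-n}x,r)\big\},$$
and define $w^g_n$ on $h(W)$ likewise.

\begin{claim}\label{claim width}
For fixed $r>0$ we have $w^f_n(x,r)\asymp J^f_n(x)$, uniformly for $x$ in a compact set $K\subset W$. The same holds for $g$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim width}]
Let $B=\cF^{cs}_f(f^{-n}x,r)$ and $\psi=\varphi_f\circ f^n$. The set $f^n(B)$ lies in the closed $r$-neighborhood of $K$ in $W$. This neighborhood is compact, so $\|D\varphi_f|_{E^c_f}\|\asymp1$ on it. By \eqref{eq s-dist}, at all points of $B$ we have
$$\|D\psi|_{E^c_f}\|\asymp J^f_n(x)\qquad{\rm and}\qquad D\psi|_{E^s_f}=0.$$
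The angle between $E^s_f$ and $E^c_f$ is bounded below, so $\|D\psi\|\asymp J^f_n(x)$ on $B$. This gives the upper bound. For the lower bound, consider the continuous unit vector field on $W$ tangent to $E^c_f$ along which $\psi$ increases. By Peano's theorem it has an integral curve of length $r$ starting at $f^{-n}x$. This curve stays in $B$, and the increase of $\psi$ along it is $\asymp J^f_n(x)$.
\end{proof}

For $x\in\TT^d$, $t\in\RR$ and $r>0$ put
$$Q_n(x)=\frac{J^g_n(h(x))}{J^f_n(x)^\rho},\qquad q(t,r)=\frac{\theta(t+r)-\theta(t)}{r^\rho},$$
and consider the sets
$$X=\Big\{x\in\TT^d:\ \sup_{n\ge0}|\log Q_n(x)|<\infty\Big\},\qquad Y=\Big\{t\in\RR:\ \limsup_{r\to0^+}|\log q(t,r)|<\infty\Big\}.$$
By \eqref{eq u-dist}, applied to $f$ and to $g$,
\begin{equation}\label{eq X}
X\ \text{is a union of unstable leaves of $f$.}
\end{equation}
Since $\rho>1$, the right derivative of $\theta$ is zero at each point of $Y$. A continuous function with zero right derivative throughout an interval is constant there, whereas $\theta$ is injective. Therefore
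\begin{equation}\label{eq Y}
Y\ \text{contains no nontrivial interval.}
\end{equation}

\begin{claim}\label{claim XY}
We have $X\cap W=\varphi_f^{-1}(Y)$. Moreover, $X$ contains the closure of $\gamma$ in $\TT^d$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim XY}]
By uniform continuity of $h$ and $h^{-1}$ along stable leaves, there are $\e,\delta>0$ with
$$\cF^{cs}_g(h(z),\delta)\subset h\big(\cF^{cs}_f(z,\e)\big)\subset\cF^{cs}_g(h(z),1),\qquad\forall z\in\TT^d.$$
Given $x\in W$, write $t=\varphi_f(x)$ and $r_n=w^f_n(x,\e)$. Take $z=f^{-n}x$ and maximize $\varphi_g\circ g^n$ over these three sets. By \eqref{eq theta} and the monotonicity of $\theta$,
$$w^g_n(h(x),\delta)\le\theta(t+r_n)-\theta(t)\le w^g_n(h(x),1).$$
By Claim \ref{claim width}, the middle term is $\asymp J^g_n(h(x))$, and $r_n\asymp J^f_n(x)$. Hence
\begin{equation}\label{eq Qq}
Q_n(x)\asymp q(t,r_n),\qquad\text{uniformly for $x$ in a compact subset of $W$.}
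\end{equation}
Also $r_n\to0$ and $r_{n+1}\asymp r_n$. Every small $r>0$ satisfies $r_{n+1}\le r\le r_n$ for some $n$, and then
$$(r_{n+1}/r_n)^\rho\,q(t,r_{n+1})\le q(t,r)\le(r_n/r_{n+1})^\rho\,q(t,r_n).$$
So $t\in Y$ if and only if $q(t,r_n)\asymp1$, which by \eqref{eq Qq} means $x\in X$. This is the first assertion.

The function $q(0,r)=\theta(r)/r^\rho$ is positive, continuous and invariant under $r\mapsto\lambda r$. Thus $q(0,r)\asymp1$ on $(0,\infty)$. Let $K$ be a compact neighborhood of $p$ in $\gamma$. By \eqref{eq Qq} there is $C$ such that $|\log Q_n|\le C$ on $K$ for all $n$. Any $z\in\gamma$ has an iterate $x=f^kz\in K$ with $k\ge 0$, and $Q_n(z)=Q_{n+k}(x)/Q_k(x)$. Hence $|\log Q_n|\le2C$ on $\gamma$ for all $n$. Each $Q_n$ is continuous on $\TT^d$, so this bound holds on the closure of $\gamma$.
\end{proof}

We now pass to the linear model $A=f_*$, with stable and unstable subspaces $L^s,L^u\subset\RR^d$. Irreducibility is used only through the following fact:
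\begin{equation}\label{eq dense}
\text{every nontrivial connected $A$-invariant subgroup of $\TT^d$ is dense.}
\end{equation}
Indeed, the closure of such a subgroup is a subtorus. Its tangent space is a nonzero rational $A$-invariant subspace, hence all of $\RR^d$.

Take a conjugacy from $f$ to $A$ given by Proposition \ref{prop FM}. It sends $p$ to a fixed point of $A$, and after subtracting this fixed point we may assume that it sends $p$ to $0$. Use it to pull back the addition of $\TT^d$. Then $f$ is a group automorphism, $p$ is the neutral element, and $W$ is a subgroup, isomorphic with its leaf topology to $L^s$. The unstable leaves of $f$ are the cosets of the subgroup $U=\cF^u_f(p)$.

The homoclinic group $W\cap U$ is dense in $W$. Indeed, $L^u+\ZZ^d$ is dense in $\RR^d$ by \eqref{eq dense}. So its projection to $L^s$ along $L^u$ is dense in $L^s$. This projection equals $L^s\cap(L^u+\ZZ^d)$, which corresponds to $W\cap U$.

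\begin{claim}\label{claim group}
The leaf $\gamma$ is a subgroup.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim group}]
Let $v\in W\cap U$. Since $\gamma\subset X$, it follows from \eqref{eq X} that $\gamma+v\subset X\cap W$. By Claim \ref{claim XY}, the connected set $\varphi_f(\gamma+v)$ lies in $Y$. By \eqref{eq Y} it is a single point, that is,
$$\varphi_f(x+v)=\varphi_f(v),\qquad\forall x\in\gamma.$$
By continuity and the density of $W\cap U$, this holds for every $v\in W$. Recall that $\gamma=\varphi_f^{-1}(0)$. Taking $v\in\gamma$ gives $x+v\in\gamma$, and taking $v=-x$ gives $-x\in\gamma$.
\end{proof}

The subgroup $\gamma$ is nontrivial, connected and $f$-invariant, so it is dense in $\TT^d$ by \eqref{eq dense}. Claim \ref{claim XY} now gives $X=\TT^d$, and therefore $Y=\RR$. This contradicts \eqref{eq Y}. Hence $\lambda=\mu$.
\end{proof}

\section{The $3$-torus and higher-dimensional tori}\label{sec T3}

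It remains to check that the irreducibility assumption is automatic in dimension three.

\begin{proof}[Proof of Theorem \ref{thm T3}]
For $N\ge1$, the characteristic polynomial of $f_*^N$ is a monic integer cubic with constant term $\pm1$. If it were reducible over $\QQ$, it would have a rational root, necessarily $\pm1$. This is impossible because $f_*$ is hyperbolic. So Theorem \ref{thm Td} applies.
\end{proof}

Yu and Gu ask in \cite[Question 3.5]{YG} whether their theorem extends to perturbations of an Anosov automorphism of $\TT^d$, $d\ge4$, whose weak stable bundle has a dominated splitting into line bundles. Theorem \ref{thm Td} gives a positive answer when there is only one such line bundle and all powers of the automorphism are irreducible, and it needs no closeness to the linear map. Our argument does not treat weak stable bundles of higher dimension, since it uses that $\theta$ is a monotone function of one variable.

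\begin{remark}
The irreducibility assumption cannot simply be dropped when $d\geq4$. Let $A$ be an Anosov automorphism of $\TT^2$, and let $g_0$ be a small smooth perturbation of $A$ that fixes $0$ and has a different stable eigenvalue there. Let $h_0$ be the conjugacy close to the identity, which fixes $0$. Put $f=A^2\times A$, $g=A^2\times g_0$ and $h={\rm Id}\times h_0$ on $\TT^4$. For both maps, a strong stable leaf is the product of a stable line of $A^2$ with a point. So $h$ preserves the strong stable foliation, but the center exponents at the origin differ.
\end{remark}

\end{document}
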